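\documentclass[aps,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Maxwell Stress and Irreversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two gaps left by the hydrodynamic Maxwell equations are taken up: the force on an absorbing medium at arbitrary frequency, and the terms of second order in the frequency at arbitrary field strength. One quantity fills both, the shift of the medium's noise temperature under a slow deformation. In particular, the averaged stress in an absorbing medium is Pitaevskii's, plus the absorbed power times the relative shift per unit strain rate.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Ask what stress a light wave sets up in a glass of water, and a textbook will give you a formula. Add a drop of ink, and it will give you an apology. Landau and Lifshitz posed the problem in 1957, for transparent and absorbing media alike. Pitaevskii (1961) solved the transparent half, and has recounted how he came to regard the other half as hopeless (Pitaevskii 2010). Liu (1998) dealt with slow fields. His hydrodynamic Maxwell equations come with a force, and they tolerate strong dissipation and any field strength. But they stop at first order in the frequency.

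What comes after that order? Is there a general expression for the stress on top of an absorption line? If the permittivity does not suffice, what else must be measured? The answer to the last question turns out to settle the other two. One has to deform the medium slowly and record its thermal noise.

Section \ref{art} reviews what is known, section \ref{cell} sets up the description, and section \ref{new} states three results. They are derived in sections \ref{work}, \ref{noise} and \ref{hyd}. Section \ref{force} gives the stress tensor of an absorbing fluid, checks it by direct calculation, and shows that the additional information is indispensable.

{\large\bf[}Side remarks are enclosed in brackets like these. No derivation depends on them.{\large\bf]}

\section{Is Absorption Beyond Thermodynamics?}\label{art}

Liu's theory consists of the conservation laws and the Maxwell equations $\dot{\bf D}=\nabla\times{\bf H}^M$, $\dot{\bf B}=-\nabla\times{\bf E}^M$. In an isotropic medium at rest and of uniform temperature,
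\begin{equation}\label{liu}
{\bf E}^M={\bf E}+(\beta/\varepsilon_0)\dot{\bf D},\qquad
{\bf H}^M={\bf H}+(\alpha/\mu_0)\dot{\bf B},
\end{equation}
where ${\bf E}$ and ${\bf H}$ are thermodynamic derivatives. To this order, $\dot{\bf D}$ and $\dot{\bf B}$ may be traded for $\nabla\times{\bf H}$ and $-\nabla\times{\bf E}$. The force follows from the total momentum flux $\Pi_{ij}$, the Maxwell tensor plus dissipative terms of the same order.

Liu divides the plane of field strength and frequency into a stripe A of weak fields, a stripe B of low frequencies, and the remainder C. His theory covers B. In A the permeabilities determine the fields, but the stress is known in general only in the transparent patches.

The other work on the force that I know of relies on a model or on weak loss. Jiang and Liu (1996, 1998) add the polarization and its rate to the hydrodynamic variables. They argue that the energy on its way from these to heat may be ignored, and note that at strong absorption this needs microscopic confirmation. Figotin and Schenker (2007) recover Pitaevskii's tensor, with the real parts of the permeabilities, for a particular Hamiltonian model of loss. Yet the stress of a collisional plasma cannot be expressed by the permeabilities (Perel and Pinskii 1968). Frias and Smolyakov (2012) extend the Helmholtz force to lossy media, and Anghinoni et al (2026) treat low-loss fluids as driven dipoles. The dissipative field equations themselves have recently been derived as an effective field theory (Yoshimura et al 2026).

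My main tool is borrowed. It is the symmetry behind the fluctuation theorems (Bochkov and Kuzovlev 1977, Jarzynski 1997, Crooks 2000), in its quantum form as a shift in imaginary time (Sieberer et al 2015). At second order it amounts to the quadratic fluctuation-dissipation theorem (Efremov 1969, Stratonovich 1992). Frequency-dependent temperatures are also familiar (Cugliandolo et al 1997), and so is an Onsager relation between force and radiative heat transfer for rigidly moving bodies (Golyk et al 2013). What I have not found in the literature are the resulting expressions for the stress and the fields, Eqs(\ref{R2},\ref{R3},\ref{Pi}).

\section{The Thermodynamics of a Driven Cell}\label{cell}

Set $\hbar=k_B=1$, and consider a volume element, or cell, small compared to the wavelength and large compared to all correlation lengths. A thermostat, if present, counts as part of it. Extensive quantities are taken per unit volume of the medium.

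The cell is controlled by parameters $y_k$, its strain and six field components convected with it. Its Hamiltonian ${\cal H}(y)$ is an arbitrary polynomial in $y$ with Hermitian matrices as coefficients. These are finite, as large as we please, until the thermodynamic limit is taken. The conjugate forces are $Y_k=\partial{\cal H}/\partial y_k$. For the strain, $\langle Y\rangle$ is $-\Pi_{ij}$. If we control ${\bf D},{\bf B}$, it is ${\bf E}^M,{\bf H}^M$; if we control ${\bf E}^M,{\bf H}^M$, it is $-{\bf D},-{\bf B}$. Write
\begin{equation}
y(t)=y_0+f(t)+n\,x(t).
\end{equation}
The bias $y_0$ is static, and initially the cell is in the Gibbs state $w\propto e^{-{\cal H}_0/T}$ of ${\cal H}_0={\cal H}(y_0)$. The drive $f$ is the field whose effect we want to know. The probe $x$ is small, and its direction $n$ selects the force of interest,
\begin{equation}
\Sigma(t)=n_k\langle Y_k(t)\rangle\quad\mbox{at }x=0 .
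\end{equation}
Think of $x$ as a strain and of $\Sigma$ as a stress. Both $f$ and $x$ are real pulses with smooth Fourier transforms of bounded support, $\hat f(\omega)=\int f e^{i\omega t}dt$. So they extend to complex times.

A tilde denotes the mirror experiment, $\tilde{\cal H}(y)={\cal H}(y)^T$, $\tilde f(t)=f(-t)$, $\tilde x(t)=x(-t)$. Up to a change of basis, $\tilde{\cal H}$ is the time-reversed Hamiltonian: the same substance, with all magnetic fields reversed.

Three quantities will be needed, all accessible through the fields. The first is a mean work. For real or complex protocols, define
\begin{equation}
S[f,x]={\cal T}e^{-i\int V dt},\qquad
V=e^{i{\cal H}_0t}[{\cal H}(y(t))-{\cal H}_0]e^{-i{\cal H}_0t},\qquad
Z[f,x]={\rm Tr}\,SwS^\dagger ,
\end{equation}
with ${\cal T}$ the time ordering. With $b=1/2T$ and $f^\flat(t)=f(t-ib)$, let
\begin{equation}\label{W}
{\cal W}[f,x]=-T\ln Z[f^\flat,x].
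\end{equation}
The shift multiplies $\hat f(\omega)$ by $e^{-\omega/2T}$, so it weights every quantum taken from the drive by $e^{-\omega/T}$. Hence $e^{-{\cal W}/T}$ is the counting average of $e^{-W/T}$ (Esposito et al 2009), where $W$ is the work done by the drive alone, classically $\int Y_k\dot f_k\,dt$.

The other two are the susceptibility and the noise of $P=-Y$, with the probe on and the drive off. Let $\chi_{kl}(t,t')=\delta\langle P_k(t)\rangle/\delta f_l(t')$, and let $C_{kl}(t,t')$ be the symmetrized covariance of $P_k(t)$ and $P_l(t')$. Their spectra are referred to the midpoint,
\begin{equation}
\chi(\omega,t)=\int du\,e^{i\omega u}\chi(t+u/2,t-u/2)=\chi'+i\chi'',
\end{equation}
with $\chi',\chi''$ Hermitian, and likewise for $C$. For a polarization vector ${\sf e}$, abbreviate $M_e={\sf e}^\dagger M{\sf e}$ for any matrix of the cell, and $\tilde M_e={\sf e}^T\tilde M{\sf e}^*$ for one of the mirror cell. In equilibrium, Onsager's relation reads $\tilde\chi=\chi^T$, and the fluctuation-dissipation theorem $C=\coth(\omega/2T)\chi''$. Out of equilibrium, we use the latter to define the noise temperature,
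\begin{equation}\label{Tw}
\tilde C_e(\omega,t)=\coth(\omega/2T_\omega)\,\tilde\chi''_e(\omega,t).
\end{equation}
Equivalently, $e^{\omega/T_\omega}$ is the ratio of the absorption to the emission spectrum.

\section{Three New Results}\label{new}

The first result is exact, and holds throughout A, B and C.

\medskip\noindent{\bf Result 1.} {\it For a drive of any strength and any spectrum,}
\begin{equation}\label{R1}
\int\Sigma(t)\,x^\circ(t)\,dt=\tilde{\cal W}[\tilde f,\tilde x]+{\cal O}(x^2),
\qquad x^\circ=\frac{\sin(b\,\partial_t)}{b}\,x .
\end{equation}

\noindent For a slow probe, $x^\circ=\dot x$. Since $x$ is arbitrary, and the Fourier multiplier $-i\sinh(b\Omega)/b$ vanishes only at $\Omega=0$, this fixes $\Sigma(t)$ up to a constant, which is given by the initial equilibrium. So the stress is always determined by electromagnetic work.

To be more explicit, we need the cell to relax. To first order, a probe $x\propto e^{-i\Omega t}$ changes $\chi',\chi'',C$ by $K'x,\,K''x,\,Nx$, with $K',K'',N$ functions of $(\omega,\Omega)$. I assume the following of the cell and its mirror.

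\medskip\noindent{\bf Relaxation.} {\it The thermodynamic limit exists and commutes with the expansion in $f$ and $x$. Near the frequency $\omega>0$ of interest and near $\Omega=0$, the functions $\chi,K',K'',N$ are continuously differentiable. At $\Omega=0$, $K',K'',N$ are the derivatives $d/dx$ of $\chi',\chi'',C$ along a line of equilibrium states, with $d\ln T/dx=\Gamma$.}

\medskip\noindent With a thermostat $\Gamma=0$. In an isolated cell, the line is the adiabat. Under a slow probe we then have, wherever $\chi_e''\neq0$,
\begin{equation}\label{theta}
T_\omega=T\,(1+\Gamma x+\theta\,\dot x).
\end{equation}
This defines a time $\theta$, which depends on $\omega$, ${\sf e}$ and $n$. It is a linear response coefficient of the undriven medium.

\medskip\noindent{\bf Result 2.} {\it Assume relaxation, and let $f=a(t)\,{\rm Re}({\sf e}\,e^{-i\omega t})$ with a real envelope $a(t)=a_0(\eta t)$. To second order in $a$, and with an error that vanishes as $\eta\to0$, the force averaged over the oscillation is}
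\begin{equation}\label{R2}
\bar\Sigma=\Sigma_{\rm eq}-\frac{a^2}{4}\frac{d\chi'_e}{dx}+\theta\,Q+\Gamma\!\int_{-\infty}^t\!Q\,dt',
\qquad Q=\tfrac12\,\omega\chi''_e\,a^2 .
\end{equation}
{\it If $\chi''_e$ vanishes in an interval around $\omega$, the last two terms are absent.}

\medskip\noindent The second term is Pitaevskii's, $Q$ is the absorbed power, and the last term is ordinary thermal pressure. The term $\theta Q$ is new. There is no restriction on the absorption or on the static bias, and $\omega$ may well exceed $T$. This supplies the force in all of stripe A. It also tells us when Pitaevskii's formula survives absorption: precisely when $\theta=0$.

{\large\bf[}For a picture, let the absorbed energy linger for a time $\tau_1$ in a mode of frequency $\omega_0(x)$. It then exerts the force $Q\tau_1\,\partial_x\ln\omega_0$. Conversely, straining the medium heats this mode by $\delta T/T=\tau_1\dot\omega_0/\omega_0$. The coefficient is the same.{\large\bf]}

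The third result widens stripe B. Let $G(y)$ be the free energy, and expand the equilibrium susceptibility at bias $y$,
\begin{equation}\label{exp}
\chi_{kl}=-\partial_k\partial_lG+i\omega R_{kl}+\omega^2m_{kl}+{\cal O}(\omega^3).
\end{equation}
With $\theta_r$ the value of $\theta$ for a probe along $y_r$, define the symmetric matrices $\Theta_r(y)$ by $\Theta_{r,kl}{\sf e}_k{\sf e}_l=\lim_{\omega\to0}\theta_r\chi''_e/\omega$ for real ${\sf e}$.

\medskip\noindent{\bf Result 3.} {\it Let a thermostatted cell relax at every bias, and let $\langle Y\rangle$ possess a hydrodynamic expansion in the time derivatives of $y$ through second order, with coefficients and remainder smooth in $y$. Then, at arbitrary field strength,}
\begin{equation}\label{R3}
\langle Y_r\rangle=\partial_rG+R_{rk}\dot y_k
+\frac{d}{dt}(m_{rk}\dot y_k)-\tfrac12\,\partial_rm_{kl}\,\dot y_k\dot y_l
+\Theta_{r,kl}\,\dot y_k\dot y_l+{\cal O}(\omega^3).
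\end{equation}

\noindent The first two terms are Liu's theory at uniform temperature. The rest is its next order, for the electric field, the magnetic field and the stress at once.

Some limits should be kept in mind. Relaxation and the existence of the expansion are assumed, not proved. Spatial nonlocality and heat conduction are left out. And deep inside C, I have only Eq(\ref{R1}), which says what to measure or compute but is not a differential equation.

\section{Work and Irreversibility}\label{work}

Result 1 follows from two properties of $S$. First, advancing both protocols by a real time $t_0$ turns $S$ into $e^{-i{\cal H}_0t_0}Se^{i{\cal H}_0t_0}$, by a change of variables in the Dyson series. Both the shifted $S$ and this expression are entire functions of $t_0$, because $\int\|V\|dt$ is locally bounded in $t_0$. So we may set $t_0=-ib$,
\begin{equation}\label{kms}
S[f^\flat,x^\flat]=w^{1/2}S[f,x]\,w^{-1/2}.
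\end{equation}
Second, transposition reverses the order of the factors in the series, and turns $V(t)$ into $\tilde V(-t)$. Hence
\begin{equation}\label{rev}
S[f,x]^T=\tilde S[\tilde f,\tilde x].
\end{equation}
Both hold for complex protocols. Now let $S$ stand for $S[f^\sharp,x]$, where $f^\sharp(t)=f(t+ib)$. By Eq(\ref{kms}), $S[f,x^\flat]=w^{1/2}Sw^{-1/2}$. Using Eq(\ref{rev}) and $f^\sharp(-t)=\tilde f(t-ib)$,
\begin{equation}\label{ZZ}
Z[f,x^\flat]={\rm Tr}\,S^\dagger wS={\rm Tr}\,S^Tw^T(S^T)^\dagger=\tilde Z[\tilde f^\flat,\tilde x].
\end{equation}
On the left, the drive is real, so $S[f,0]$ is unitary. To first order in the probe,
\[
S[f,x^\flat]=S[f,0]\Big(1-i\int x^\flat(t)\,n_kY_k(t)\,dt\Big),
\]
with $Y(t)$ the Heisenberg operator of the driven cell. As ${\rm Im}\,x^\flat=-b\,x^\circ$,
\[
Z[f,x^\flat]=1+2\int\Sigma\;{\rm Im}\,x^\flat\,dt=1-\frac1T\int\Sigma\,x^\circ dt
\]
to the same order. Taking $-T\ln$ of Eq(\ref{ZZ}) gives Eq(\ref{R1}).

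It is instructive to compare this with Pitaevskii's argument. In a reversible cycle, the mechanical work done on the cell equals the electromagnetic work done on it in the reversed cycle, and this is how he obtained the stress. Absorption spoils the balance, because an unknown part of the work becomes heat. Eq(\ref{R1}) restores it, by replacing the mean work with
\[
{\cal W}=\langle W\rangle-\langle\delta W^2\rangle/2T+\dots
\]
The fluctuations subtract exactly the part that is lost.

\section{Noise and Absorption}\label{noise}

To derive Result 2, we expand Eq(\ref{R1}) to second order in the drive. Write $g=f^\flat=p+iq$ with $p,q$ real, so that $\hat p=\cosh(b\omega)\hat f$ and $\hat q=i\sinh(b\omega)\hat f$. Treat
\[
{\cal H}={\cal H}(y_0+nx)-g_kP_k-\tfrac12g_kX_{kl}\,g_l+\dots
\]
as a perturbation of the probed cell. By Kubo's formula, $\chi(t,t')$ is $i\langle[P(t),P(t')]\rangle$ for $t>t'$, plus $\langle X\rangle\delta(t-t')$. The unsymmetrized covariance of $P$ is therefore $C-\frac i2(\chi-\chi^t)$, where $\chi^t$ has both times and indices exchanged. With a dot for the sum over indices and the integral over time, the second-order part of $\ln Z[g,x]$ is
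\[
g^*\!\cdot[C-\tfrac i2(\chi-\chi^t)]\,g-{\rm Re}\;g\cdot(C-i\chi)\,g .
\]
The first term takes one factor from $S^\dagger$ and one from $S$, the second takes both from the same side. Inserting $g=p+iq$, the terms $p\cdot Cp$ and $p\cdot\chi q$ cancel, and we are left with
\begin{equation}\label{W2}
{\cal W}_2=2T\,q\cdot(\chi p-Cq).
\end{equation}
This vanishes for $x=0$, by the fluctuation-dissipation theorem.

Next we take the part linear in $x$. Abbreviate $\omega_\pm=\omega\pm\Omega/2$, $\hat f_\pm=\hat f(\omega_\pm)$, $s_\pm=\sinh b\omega_\pm$, $c_\pm=\cosh b\omega_\pm$ and $K=K'+iK''$. Then
\[
{\cal W}_2=-2T\!\int\!\frac{d\omega\,d\Omega}{(2\pi)^2}\,\hat x(\Omega)\,
\hat f_+^\dagger\,[\,s_+s_-N+is_+c_-K\,]\,\hat f_- .
\]
Because $f$ is real, the integral is unchanged if the bracket is transposed and $\omega$ replaced by $-\omega$. This operation leaves $s_+s_-N$ alone, and turns $s_+c_-K$ into $-s_-c_+(K'-iK'')$. Averaging the two forms, with $s_+c_--s_-c_+=\sinh b\Omega$ and $s_+c_-+s_-c_+=\sinh2b\omega$, replaces the bracket by
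\begin{equation}\label{Delta}
\tfrac12[\Delta+i\sinh(b\Omega)K'],\qquad
\Delta=2s_+s_-N-\sinh(2b\omega)K''.
\end{equation}
In the mirror experiment, $\hat x(\Omega)$ becomes $\hat x(-\Omega)$ and $\hat f$ becomes $\hat f^*$. The left side of Eq(\ref{R1}) is
\[
2iT\int\sinh(b\Omega)\,\hat\Sigma(\Omega)\,\hat x(-\Omega)\,\frac{d\Omega}{2\pi}.
\]
Comparing the coefficients of $\hat x(-\Omega)$, we find the force of second order in a drive of any spectrum,
\begin{equation}\label{two}
\hat\Sigma_2(\Omega)=\int\!\frac{d\omega}{2\pi}\,\hat f_+^T\,\tilde{\cal S}(\omega,\Omega)\,\hat f_-^*,\qquad
\tilde{\cal S}=-\frac{\tilde K'}{2}+\frac{i\,\tilde\Delta}{2\sinh b\Omega}.
\end{equation}
Since $\Sigma_2$ vanishes before the pulse, the pole $i/\Omega$ stands for $\int_{-\infty}^tdt'$.

Now let $\Omega$ be small. As $2s_+s_-=2\sinh^2b\omega+{\cal O}(\Omega^2)$, the quantity $\Delta$ is, through first order in $\Omega$, the response of
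\[
2\sinh^2(b\omega)\,[\,C-\coth(b\omega)\chi''\,]
\]
to the probe. By Eq(\ref{Tw}), the mirror projection of this expression is $2b\omega\chi''_e\,\delta T_\omega/T$. So Eq(\ref{theta}) yields
\[
\tilde\Delta_e=2b\omega\chi''_e\,(\Gamma-i\Omega\theta)+o(\Omega).
\]
Relaxation and Onsager's relation give $\tilde K'_e(\omega,0)=d\chi'_e/dx$. Together,
\begin{equation}\label{Se}
\tilde{\cal S}_e=-\frac12\frac{d\chi'_e}{dx}+\omega\chi''_e\Big(\theta+\frac{i\Gamma}{\Omega}\Big)+o(1),
\end{equation}
uniformly in a neighborhood of the carrier frequency.

For the drive of Result 2, averaging removes the parts of $\Sigma$ near $\pm\omega$ and $\pm2\omega$. In the remainder, the neighborhoods of $\omega$ and $-\omega$ contribute equally to Eq(\ref{two}), which becomes
\[
\frac12\int\!\frac{d\nu}{2\pi}\;\hat a(\Omega/2+\nu)\,\hat a(\Omega/2-\nu)\,\tilde{\cal S}_e(\omega+\nu,\Omega).
\]
Here $\nu$ and $\Omega$ are ${\cal O}(\eta)$, while $\int|\hat a|\,d\nu$ does not depend on $\eta$. So the regular part of $\tilde{\cal S}_e$ may be evaluated at $\nu=\Omega=0$, with an error $o(1)$ uniformly in time. In the residue $\omega\chi''_e$ of the pole, the term linear in $\nu$ drops out, because the product of the two $\hat a$ is even in $\nu$. What remains of its $\nu$-dependence is $o(\eta)$, and the time integral costs only a factor $1/\eta$. Finally, the $\nu$-integral of the product is the Fourier transform of $a^2$. This proves Eq(\ref{R2}).

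In a transparent window $T_\omega$ is not defined, and we argue from positivity instead. The kernels with spectra $\tilde C\pm\tilde\chi''$ are the unsymmetrized covariance and its transpose. They are nonnegative quadratic forms, whatever the probe. Restrict them to functions with polarization ${\sf e}^*$ and spectrum inside the window. Then they vanish at $x=0$, and so must their first variations in $x$, since $x$ may have either sign. Hence $\tilde N_e=\tilde K''_e=0$ whenever both $\omega_\pm$ lie in the window, and $\tilde\Delta_e=0$. This completes Result 2. It also derives Pitaevskii's formula without appeal to adiabatic invariants.

{\large\bf[}The noise is recorded with the controls held fixed, which means short circuit for ${\bf E}^M$ and open circuit for ${\bf D}$. Both $\theta Q$ and Pitaevskii's term depend on this choice. Their sum, being the force, does not.{\large\bf]}

\section{Hydrodynamics, One Order Further}\label{hyd}

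Result 2 is confined to weak oscillations, but it holds at every bias. This suffices to fix the hydrodynamic expansion at any amplitude. Through second order, the expansion contains $\dot y_k$, $\ddot y_k$ and $\dot y_k\dot y_l$, so its most general form is
\begin{equation}\label{gen}
\langle Y_r\rangle=\partial_rG+R_{rk}\dot y_k+\frac{d}{dt}(m_{rk}\dot y_k)+\Lambda_{r,kl}\dot y_k\dot y_l ,
\end{equation}
with coefficients that depend on $y$, and $\Lambda_r$ symmetric. Linearizing around a constant $y$ identifies $R$ and $m$ with the matrices of Eq(\ref{exp}).

To find $\Lambda$, add the oscillation $a\,{\sf e}\cos\omega t$, with ${\sf e}$ real, and average. The third term is a time derivative and drops out. So does the second, because the motion is along a line. To order $a^2$, we obtain
\[
\partial_rG+\tfrac14a^2\,{\sf e}_k{\sf e}_l\,(\partial_r\partial_k\partial_lG+2\omega^2\Lambda_{r,kl}).
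\]
Eq(\ref{R2}), with $\Gamma=0$ and Eq(\ref{exp}), gives for the same quantity
\[
\partial_rG+\tfrac14a^2\,{\sf e}_k{\sf e}_l\,(\partial_r\partial_k\partial_lG-\omega^2\partial_rm_{kl})+\tfrac12a^2\omega\chi''_e\,\theta_r+{\cal O}(\omega^3).
\]
Therefore the limit defining $\Theta_r$ exists, and $\Lambda_r$ is $\Theta_r$ minus the symmetric part of $\frac12\partial_rm$. This is Result 3.

Choose ${\bf D}$, ${\bf B}$ and the strain as controls. Then $\partial_rG$ comprises ${\bf E}$, ${\bf H}$ and the Maxwell tensor. The matrix $R$ contains $\beta/\varepsilon_0$, $\alpha/\mu_0$, the viscosities and their cross terms. So we are back at Eq(\ref{liu}) and Liu's momentum flux.

The next two terms add dispersion. For symmetric $m$, they are the Euler-Lagrange expression of $\frac12m_{kl}\dot y_k\dot y_l$, with $m$ the emergent mass known from slowly driven systems (D'Alessio and Polkovnikov 2014). The last term is the one that $G$ and $\chi$ do not provide. Like the entropy production, it is quadratic in the rates, which is why a first-order theory cannot see it.

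\section{Forces in Absorbing Fluids}\label{force}

Consider an isotropic, inversion-symmetric fluid without bias. Let ${\bf E},{\bf H}$ now be the complex amplitudes of ${\bf E}^M,{\bf H}^M$, and take these fields as controls.

Under the deformation $F=1+xn$, with $n$ symmetric, the convected field is $F^T{\bf E}$ and its conjugate is $(\det F)F^{-1}{\bf D}$. The electric susceptibility of the cell is thus $(\det F)\,\varepsilon\,F^{-2}$, and
\[
d\chi/dx=(\varepsilon-\rho\,\partial_\rho\varepsilon)\,{\rm tr}\,n-2\varepsilon\,n .
\]
By isotropy, a strain rate $v_{ij}$ with traceless part $v^0_{ij}$ shifts the electric noise temperature, for a unit vector ${\sf e}$, by
\begin{equation}\label{thetas}
\theta\,\dot x=\theta_b\,\nabla\!\cdot{\bf v}+\theta_s\,{\sf e}_i^*v^0_{ij}{\sf e}_j .
\end{equation}
Inversion symmetry forbids terms that mix ${\bf E}$ and ${\bf H}$. With $\Sigma=-\Pi_{ij}n_{ij}$, Eq(\ref{R2}) becomes
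\begin{align}\label{Pi}
\bar\Pi_{ij}={}&P_0\,\delta_{ij}+\tfrac14(\varepsilon'-\rho\,\partial_\rho\varepsilon')|{\bf E}|^2\delta_{ij}-\tfrac12\varepsilon'\,{\rm Re}\,E_i^*E_j\nonumber\\
&-\tfrac12\omega\varepsilon''\Big[\theta_b|{\bf E}|^2\delta_{ij}+\theta_s\big({\rm Re}\,E_i^*E_j-\tfrac13|{\bf E}|^2\delta_{ij}\big)\Big]+\mbox{magnetic terms}.
\end{align}
The magnetic terms have the same form, with $\mu$, ${\bf H}$ and their own $\theta_b,\theta_s$. With a thermostat, $\partial_\rho$ is taken at constant temperature. Without one, it is taken at constant entropy, and the zero-field pressure $P_0$ includes the deposited heat.

For a stationary field, the force density is $-\nabla_j\bar\Pi_{ij}$. The term in $\theta_b$ can be balanced by a pressure. The term in $\theta_s$ in general cannot, and will make the fluid flow. Three examples follow, in which both sides of Eq(\ref{R2}) can be found independently.

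First, let $x$ be the angle by which an isotropic body is turned, together with its thermostat, while the fields are controlled in the laboratory frame. At constant $\dot x$, the body is in equilibrium in the rotating frame. A circular polarization of angular momentum $\ell=\pm1$ therefore has $\omega/T_\omega=(\omega-\ell\dot x)/T$. The mirror polarization carries $-\ell$, so $\theta=-\ell/\omega$, and the torque on the body is $-\bar\Sigma=\ell Q/\omega$. This is what the absorption of $Q/\omega$ quanta requires. For a slowly rotating magnetic field, $Q=(\alpha/\mu_0)\omega^2B^2$, and we recover Liu's dissipative torque density $(\alpha/\mu_0)\,\omega B^2$.

Second, take a classical Debye medium, with the energy $\frac12\kappa P^2-fP$ and the Langevin equation
\[
\zeta\dot P=-\kappa P+f+\mbox{thermal noise},
\]
where $\kappa$ and $\zeta$ depend on $x$. Put $\tau=\zeta/\kappa$ and $\chi=1/(\kappa-i\omega\zeta)$. The force is $\frac12\partial_x\kappa\,\langle P^2\rangle$, so the drive contributes
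\begin{equation}\label{debye}
\tfrac14\,\partial_x\kappa\,|\chi|^2a^2=-\tfrac14a^2\partial_x\chi'-Q\,\frac{\partial_x\tau}{1+\omega^2\tau^2}.
\end{equation}
Now switch the drive off and strain the medium slowly. To first order, for a lag $u>0$ and with all coefficients at the midpoint,
\[
C=\frac T\kappa\Big[1+\frac{\dot\kappa}{\kappa}\,\frac{\tau+u}{2}\Big]e^{-u/\tau},\qquad
\chi=\frac1\zeta\Big[1+\frac{\dot\zeta}{\zeta}\,\frac u2\Big]e^{-u/\tau}.
\]
The relative changes of the spectra $C$ and $\chi''$ are $\dot\kappa/\kappa$ and $\dot\zeta/\zeta$, respectively, times $\tau/(1+\omega^2\tau^2)$. The classical $T_\omega=\omega C/2\chi''$ thus has
\[
\theta=-\frac{\partial_x\tau}{1+\omega^2\tau^2},
\]
in agreement with Eq(\ref{debye}).

The correction is not small. At $\omega\tau=1$, the true force is $(a^2/8\kappa)\,\partial_x\ln\kappa$, while Pitaevskii's term alone gives $(a^2/8\kappa)\,\partial_x\ln(\kappa\tau)$. If the relaxation time is more sensitive to the density than the static susceptibility is, the error exceeds the force itself.

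Third, one might hope from this example that $\theta$ is hidden in $\chi(\omega,x)$ after all. It is not. Take $M+1$ relaxing coordinates $\xi_0,\dots,\xi_M$, with $\dot\xi=-\partial U/\partial\xi$ plus thermal noise, and
\[
U=\sum_j(\tfrac12\lambda_jz_j^2-fz_j),\qquad z=e^{xJ}\xi .
\]
The $\lambda_j$ are positive and distinct. The matrix $J$ is antisymmetric, with $J_{0j}=-J_{j0}$ as its only nonzero elements. At fixed strain, $z$ is just a rotated $\xi$. So the free energy and the susceptibility $\chi=\sum_j1/(\lambda_j-i\omega)$ of $P=\sum_jz_j$ depend on neither $x$ nor $J$, and Pitaevskii's term vanishes.

The force is $\langle Jz\cdot\partial U/\partial z\rangle$. The fluctuations do not contribute, as $J$ is traceless, and the mean values give $-\langle\dot z\rangle\cdot J\langle z\rangle$. With $v_j=1/(\lambda_j+i\omega)$, its time average is
\begin{equation}\label{nogo}
\bar\Sigma=\tfrac i2\,\omega a^2\,v^\dagger Jv
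=\frac{a^2\omega^2}{\lambda_0^2+\omega^2}\sum_{j=1}^M\frac{(\lambda_0-\lambda_j)\,J_{0j}}{\lambda_j^2+\omega^2}.
\end{equation}
For $M$ distinct positive frequencies $\omega_k$, the Cauchy matrix $1/(\lambda_j^2+\omega_k^2)$ is invertible. Hence the $J_{0j}$ can be chosen to give the force {\it any} $M$ prescribed values, with the susceptibility unchanged at all frequencies, strains and temperatures. This bears out Pitaevskii's belief that no formula in terms of the permeabilities exists.

The noise does tell these media apart. At constant $\dot x$, the equation for $z$ acquires the term $\dot xJz$. With $v$ now solving $({\rm diag}\,\lambda+\dot xJ+i\omega)\,v=(1,\dots,1)^T$, the spectra are
\[
C=2T|v|^2,\qquad \chi''=\omega|v|^2-i\dot x\,v^\dagger Jv .
\]
So $\theta=i\,v^\dagger Jv/(\omega|v|^2)$. Multiplying by $Q=\frac12\omega^2a^2|v|^2$ returns Eq(\ref{nogo}).

For a real fluid, Eqs(\ref{thetas},\ref{Pi}) are a prediction with no adjustable parameter. One experiment records the noise of the fluid while it is slowly compressed or sheared, with no field applied. Another measures its stress in an oscillating field, with no flow. The two must yield the same $\theta_b$ and $\theta_s$, frequency by frequency.

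\section*{References}
\begingroup\small\parindent0pt
Anghinoni B, Partanen M, Lobet M, Stummer V, Baltu\v{s}ka A, Lendl B, Astrath N G C (2026), arXiv:2612.30595.

Bochkov G N, Kuzovlev Yu E (1977), Sov.\ Phys.\ JETP {\bf 45}, 125.

Crooks G E (2000), Phys.\ Rev.\ E {\bf 61}, 2361.

Cugliandolo L F, Kurchan J, Peliti L (1997), Phys.\ Rev.\ E {\bf 55}, 3898.

D'Alessio L, Polkovnikov A (2014), Ann.\ Phys.\ {\bf 345}, 141.

Efremov G F (1969), Sov.\ Phys.\ JETP {\bf 28}, 1232.

Esposito M, Harbola U, Mukamel S (2009), Rev.\ Mod.\ Phys.\ {\bf 81}, 1665.

Figotin A, Schenker J H (2007), J.\ Stat.\ Phys.\ {\bf 128}, 969; arXiv:math-ph/0608003.

Frias W, Smolyakov A I (2012), Phys.\ Rev.\ E {\bf 85}, 046606.

Golyk V A, Kr\"uger M, Kardar M (2013), arXiv:1307.3160.

Jarzynski C (1997), Phys.\ Rev.\ Lett.\ {\bf 78}, 2690.

Jiang Y, Liu M (1996), Phys.\ Rev.\ Lett.\ {\bf 77}, 1043; (1998), arXiv:cond-mat/9806316.

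Landau L D, Lifshitz E M (1957), {\it Electrodynamics of Continuous Media}, \S61 (English edition Pergamon, 1960).

Liu M (1998), {\it Maxwell Equations and Irreversibility}, arXiv preprint, June 1998.

Perel V I, Pinskii Ya M (1968), Sov.\ Phys.\ JETP {\bf 27}, 1014.

Pitaevskii L P (1961), Sov.\ Phys.\ JETP {\bf 12}, 1008; (2010), arXiv:1011.5591.

Sieberer L M, Chiocchetta A, Gambassi A, T\"auber U C, Diehl S (2015), Phys.\ Rev.\ B {\bf 92}, 134307.

Stratonovich R L (1992), {\it Nonlinear Nonequilibrium Thermodynamics I}, Springer.

Yoshimura G, Akamatsu Y, Hirono Y (2026), arXiv:2601.00605.
\endgroup
\end{document}
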